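\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Exact Kyle--Back equilibria with dynamic information:\\ existence for Markov chain signals and\\ rigidity for Brownian signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
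\maketitle

\begin{abstract}
Given an insider who observes a finite-state Markov chain over time, we prove that the continuous-time Kyle--Back model has an exact equilibrium, with an absolutely continuous strategy and no trading costs. The transition rates, the prior, the payoffs and the number of assets are arbitrary, and the market may receive public news such as a default. We also show that Brownian signals behave in the opposite way. If the signal is a time-changed Brownian motion with an arbitrary initial law and variance $V(t)$, then an equilibrium whose trading rate has a locally integrable moment of order $p>4$ exists if and only if the initial law is Gaussian and $V(t)>tV(1)$ for all $t<1$. Thus the known dynamic bridges already cover every such signal for which such an equilibrium exists. The proofs use filtering, convex separation and an enlargement of filtration by the near future of the demand.
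\end{abstract}

\section{Introduction}

This paper asks for which flows of private information the model of Kyle \cite{Kyle} and Back \cite{Back} has an equilibrium. An insider observes a signal $Z$ as it evolves on $[0,1]$, an asset pays $v=f(Z_1)$, and the demand of the noise traders is an independent Brownian motion $B$. One looks for a total demand $dX_t=dB_t+\alpha_t\,dt$ and a pricing rule $H$ such that
\begin{enumerate}
\item the price is the conditional expectation of $v$ given $X$ and the public news;
\item the trading rate $\alpha$ maximises the insider's expected profit against $H$.
\end{enumerate}

The established method guesses a price that is a function of the current, possibly weighted, demand. It then constructs a \emph{dynamic bridge}, that is, a demand which is a Brownian motion in its own filtration and reaches a target that the insider learns only gradually. This was done for Gaussian signals by Back and Pedersen \cite{BP} and Danilova \cite{Dan}, and for a class of diffusions with a matching initial law by Campi, \c{C}etin and Danilova \cite{CCD1}. The same authors constructed in \cite{CCD2} the dynamic Bessel bridge, which solves a model where default is a Brownian hitting time \cite{CCD3}. See also the book \cite{CD}, and \cite{CENV,MT} for extensions under other structural conditions. Obstructions are known in Gaussian models when the insider has no informational lead \cite{FWY,CS,CCD2}. Recent works add trading costs \cite{QZ,AC}, which change the insider's problem.

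We prove two theorems about the model without costs. The first gives an equilibrium for \emph{every} finite-state Markov signal, with several assets and with public announcements that depend on the signal. It covers, for instance, any model of credit migration in which the insider sees the true rating of a firm while the market sees only the default. To our knowledge, no earlier existence result for a signal of this kind is available in the model without costs. These equilibria differ from the known ones: in a simple class of examples we show that the price is not a function of the current demand, and that the expected price impact rises over time.

The second theorem concerns the signal of \cite{BP} with its Gaussian prior replaced by an arbitrary one. With static information the prior is no obstacle to existence \cite{Back,BCEL}. We show that Brownian news, however small, changes this completely. Under a moment condition on the trading rate, there is no equilibrium for any non-Gaussian prior, even if the price may depend on the whole history of the demand.

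Some of our tools come from earlier work. The view of the insider as maximising the covariance between $v$ and a Brownian demand goes back to De Meyer \cite{DM} and to \cite{BCEL,CENV}. Its link with causal transport appears in \cite{ENV,BBEZ}; see \cite{ABZ} for causal transport and enlargement of filtrations. The closest work to Section \ref{s:filter} is that of Backhoff, Bayraktar, Ekren and Zitridis \cite{BBEZ}. They identify causal transport from a finite chain to a diffusion with a state-constrained control problem for the filter, and prove that bounded drifts approach its value. We use the same control variable. An exact equilibrium requires in addition that the value be attained by a drift, and that a rational pricing rule support this drift.

Section \ref{s:model} states the results, and Section \ref{s:proof} derives them from two key propositions. The first, on realising a prescribed filter by a drift, is proved in Section \ref{s:filter}. The second, on the cost of delaying a Brownian signal, is proved in Section \ref{s:delay}. The Appendix collects three auxiliary lemmas.

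\section{Formulation of the main results}\label{s:model}

The signal is a c\`adl\`ag process $S=(Z,N)$ on $[0,1]$ with a given law. The insider observes $S$, and the component $N$ is public. Let $(\cS_t)$ be the usual augmentation of the filtration of $S$. There are $d$ assets, with payoff $v=f(Z_1)\in L^2(\R^d)$, and we write $v_t=\E[v|\cS_t]$.

A \emph{basis} is a filtered probability space $(\Omega,\cH,(\cH_t),\PP)$, satisfying the usual conditions, with adapted processes $S$ and $B$ such that
\begin{itemize}
\item[(B1)] $\cH_t$ and $S$ are conditionally independent given $\cS_t$, for every $t$;
\item[(B2)] $B$ is a $d$-dimensional Brownian motion with respect to $(\cH_t\vee\sigma(S))$.
\end{itemize}
So the insider may randomise, but she has no further knowledge of the future of $S$. A \emph{strategy} is a progressive process $\alpha$ on some basis, with $\int_0^t|\alpha_s|ds<\infty$ for $t<1$, whose demand $X_t=B_t+\int_0^t\alpha_sds$ satisfies
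\begin{itemize}
\item[(B3)] for $t<1$, the law of $(X,N)$ on $[0,t]$ is absolutely continuous with respect to that of $(B,N)$.
\end{itemize}
By Girsanov's theorem, (B3) is automatic if $\int_0^t|\alpha_s|^2ds<\infty$ a.s.\ for $t<1$. The market's filtration $(\cF^M_t)$ is generated by $(X,N)$. We call $\alpha$ \emph{inconspicuous} if $X$ is an $\cF^M$-Brownian motion.

A \emph{pricing rule} is a predictable functional $H$ of the paths of $(X,N)$ such that $\E\int_0^1|H_t(B,N)|^2dt<\infty$. A strategy is \emph{admissible} for $H$ if
\[
\Pi_t=\int_0^t\bigl(v-H_s(X,N)\bigr)\cdot\alpha_s\,ds,\qquad t<1,
\]
is well defined and bounded below by an integrable random variable. Its \emph{profit} is $\E[\liminf_{t\uparrow1}\Pi_t]$. An \emph{equilibrium} is a pair $(H,\alpha)$ such that $\alpha$ maximises the profit among all admissible strategies and
\begin{equation}\label{rational}
H_t(X,N)=\E[v|\cF^M_t],\qquad dt\otimes\PP\mbox{-a.e.}
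\end{equation}

\begin{assumption}\label{a:chain}
$Z$ takes values in a finite set $E$, and $N=(N^1,\dots,N^K)$, $K\ge0$, counts public announcements of $K$ types. There are bounded measurable rates $q^k_{ij}(t)\ge0$, $0\le k\le K$. When $Z=i$, at rate $q^k_{ij}(t)$ the chain moves to $j$ (possibly $j=i$) and, if $k\ge1$, $N^k$ increases by one. The law $p_0$ of $Z_0$ and the function $f:E\to\R^d$ are arbitrary.
\end{assumption}

A defaultable bond corresponds to an absorbing state $\partial$, entry into which is always announced, and $f=\one_{E\setminus\{\partial\}}$.

\begin{theorem}\label{t:chain}
Under Assumption \ref{a:chain} there exists an equilibrium $(H,\alpha)$. Moreover,
\begin{itemize}
\item[i)] $\alpha_t$ is a function of $t$, $Z_t$ and the past of $(X,N)$, and $\E\int_0^1|\alpha_t|dt<\infty$;
\item[ii)] $X$ is an $\cF^M$-Brownian motion;
\item[iii)] $H$ takes values in the convex hull of $f(E)$, and $\E[v|\cF^M_t]\to v$ a.s.\ as $t\uparrow1$.
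\end{itemize}
\end{theorem}

Suppose that $d=1$, that there is no public news and that $\alpha$ is inconspicuous. Then $\E[v|\cF^X_t]=\E v+\int_0^t\lambda_sdX_s$, where $\lambda$ is the price impact. We put $\bar\lambda(t)=\E\lambda_t$, so that
\begin{equation}\label{lambda}
\E\Bigl[v\int_0^1u(t)\,dX_t\Bigr]=\int_0^1u(t)\bar\lambda(t)\,dt,\qquad u\in L^2(0,1).
\end{equation}
Statements about $\bar\lambda$ are understood up to null sets.

\begin{corollary}\label{c:impact}
Let $d=1$ and $K=0$, let $Z$ be time-homogeneous and irreducible, and let $f$ be nonconstant. In the equilibrium of Theorem \ref{t:chain}, $\bar\lambda$ is nondecreasing and not constant. In particular, the price is not a function of $(t,X_t)$.
\end{corollary}

\begin{assumption}\label{a:bm}
$d=1$, there is no public news, and $Z_t=Z_0+\int_0^t\sigma(s)dW_s$. Here $W$ is a Brownian motion independent of $Z_0\in L^2$, and $\sigma>0$ is measurable and bounded away from $0$ and $\infty$. The function $f\in C^2(\R)$ is strictly increasing, with $f'$ and $f''$ bounded.
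\end{assumption}

\begin{theorem}\label{t:bm}
Let Assumption \ref{a:bm} hold, put $V(t)=\mathrm{Var}(Z_t)$, and let $p>4$. There exists an equilibrium satisfying
\begin{equation}\label{moment}
\E\int_0^t|\alpha_s|^p\,ds<\infty\quad\mbox{for all }t<1
\end{equation}
if and only if $Z_0$ is Gaussian and $V(t)>tV(1)$ for all $t\in[0,1)$.
\end{theorem}

The sufficiency is essentially the result of \cite{BP}; what is new is the necessity. We point out two limitations. The equilibrium of Theorem \ref{t:chain} is not explicit, and $X$ is obtained as a weak solution of its equation. Also, we do not know whether a non-Gaussian prior can admit an equilibrium that violates (\ref{moment}) for every $p>4$. Note that (\ref{moment}) puts no restriction on how fast the trading rate explodes at time $1$.

\section{Proof of the main results}\label{s:proof}

\subsection{Markov chain signals}

Let $(w,N)$ be the coordinates on the space of demand and announcement paths, and $(\cF_t)$ their filtration. Let $\Q$ be the law under which $w$ is a Brownian motion and $N^1,\dots,N^K$ are independent Poisson processes of rate one. Let $L=L(t)$ be the generator of $Z$, and put
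\[
A=L-\sum_{k=1}^K(q^k-I).
\]
The off-diagonal entries of $A$ are those of $q^0$, so they are nonnegative. Fix $C_0\ge1+K$ which bounds the sum of the absolute values of the entries of $A$ and of each $q^k$, and set
\[
e_t=\exp(C_0t)\,C_0^{\,N^1_t+\dots+N^K_t}.
\]
The variable $e_1$ has all moments under $\Q$.

\begin{lemma}\label{l:dom}
If $X=B+\int\alpha\,dt$ is an $\cF^M$-Brownian motion on some basis, then the law of $(X,N)$ is bounded by $e_1\cdot\Q$. In particular, (B3) holds.
\end{lemma}
\begin{proof}
By (B1), $N^k$ has an $\cF^M$-intensity $\iota^k\le C_0$. Let $F\ge0$ be a bounded cylindrical function which is smooth in $w$ with bounded derivatives. Put $M_t=\E^\Q[F|\cF_t]$, and let $M^k_t$ be its value after an additional jump of $N^k$. By It\^o's formula, the drift of $M_t(X,N)/e_t$ is
\[
e_t^{-1}\Bigl\{\sum_{k=1}^K\bigl[\iota^k_t(M^k_t/C_0-M_t)-(M^k_t-M_t)\bigr]-C_0M_t\Bigr\}\le0.
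\]
Hence $\E[F(X,N)/e_1]\le\E^\Q F$, which gives the bound. Finally, (B3) follows because $\Q$ is a product measure and $N$ has its prescribed law.
\end{proof}

In particular the law of $(B,N)$ is absolutely continuous with respect to $\Q$. Define
\begin{equation}\label{value}
c=\sup\Bigl\{\E\int_0^1v\cdot\alpha_t\,dt:\ \alpha\mbox{ is inconspicuous and }\E\int_0^1|\alpha_t|dt<\infty\Bigr\}.
\end{equation}
For an integrable $\alpha$, being inconspicuous means that $\E[\alpha_t|\cF^M_t]=0$ a.e. The next result is proved in Section \ref{s:filter}.

\begin{proposition}\label{p:attain}
The supremum (\ref{value}) is finite, and it is attained by a strategy of the form described in Theorem \ref{t:chain} i).
\end{proposition}

\begin{lemma}\label{l:rule}
There is a pricing rule $H$, with values in the convex hull of $f(E)$, against which no admissible strategy earns more than $c$.
\end{lemma}
\begin{proof}
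Let $L^1$ be the space of predictable $\R^d$-valued processes that are integrable under $dt\otimes\Q$, and write $\langle u,m\rangle=\E^\Q\int_0^1u\cdot m\,dt$. Let $\mathcal A$ be the set of $(m,y)\in L^1\times\R$ such that, for some $\alpha$ on some basis with $\E\int_0^1|\alpha|dt<\infty$,
\[
y=\E\int_0^1v\cdot\alpha_t\,dt,\qquad
\E\int_0^1u_t(X,N)\cdot\alpha_t\,dt=\langle u,m\rangle\quad\mbox{for all bounded predictable }u.
\]
An initial coin toss shows that $\mathcal A$ is convex. The functional
\[
s(m)=\E^\Q\int_0^1\max_{i\in E}f(i)\cdot m_t\,dt
\]
is sublinear and continuous on $L^1$.

Let $(m,y)\in\mathcal A$ and $a_t=\E[\alpha_t|\cF^M_t]$. The process $X-\int a\,dt$ is an $\cF^M$-Brownian motion, so $\alpha-a$ is inconspicuous. Choose a predictable $u$ with values in $f(E)$ such that $u_t(X,N)\cdot a_t=\max_if(i)\cdot a_t$. Then
\[
y\le c+\E\int_0^1v\cdot a_t\,dt\le c+\langle u,m\rangle\le c+s(m).
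\]
Thus $\mathcal A$ is disjoint from the open convex set $\{y>c+s(m)\}$. A separating hyperplane cannot be vertical, since this open set projects onto $L^1$. So there are a bounded predictable $H$ and a constant $c'$ such that $y-\langle H,m\rangle\le c'$ on $\mathcal A$, and $c+s(m)-\langle H,m\rangle\ge c'$ on $L^1$. The second inequality gives $c'\le c$ and $\langle H,\cdot\rangle\le s$. Hence we may take $H$ with values in the convex hull of $f(E)$.

Now let $\alpha$ be admissible, and put $\tau_n=\inf\{t:\int_0^t|\alpha|ds\ge n\}\wedge(1-1/n)$. By (B3), $\alpha\one_{[0,\tau_n]}$ defines an element of $\mathcal A$. Therefore $\E\Pi_{\tau_n}\le c$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Take $\alpha$ from Proposition \ref{p:attain} and $H$ from Lemma \ref{l:rule}. Since $\alpha$ is integrable and inconspicuous, it is admissible and earns $c$. So it is optimal, and i) and ii) hold.

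We obtain (\ref{rational}) by a version of Minty's argument for variational inequalities. Let $u=g\one_{(s,t]}$, where $g$ is bounded and $\cF_s$-measurable, and consider the strategy $\alpha+\eps u(X,N)$, with demand $X^\eps$. The process $H(X^\eps,N)$ is bounded and adapted to the filtration of $(X,N)$, so its integral against $\alpha$ has mean zero. The profit of this strategy is therefore
\[
c+\eps\,\E\int_s^t\bigl(v-H_r(X^\eps,N)\bigr)\cdot g(X,N)\,dr,
\]
and it is at most $c$. Under $\Q$, the law of $(w+\eps\int u\,dr,N)$ is equivalent to $\Q$ and tends to it in total variation. By Lemmas \ref{l:lusin} and \ref{l:dom}, $H_r(X^\eps,N)\to H_r(X,N)$ in probability. Dividing by $\eps$ and letting $\eps\to0$ from both sides gives $\E\int_s^t(v-H_r)\cdot g\,dr=0$. This proves (\ref{rational}).

It remains to show that $P_t:=\E[v|\cF^M_t]$ tends to $v$. Fix a coordinate $l$ and $t=1-\delta$. Let $\mu$ be a conditional median of $v^l_t$ given $\cF^M_t$. Randomising at ties, choose a sign $\epsilon$ which is symmetric given $\cF^M_t$ and satisfies $\epsilon(v^l_t-\mu)=|v^l_t-\mu|$. Put $\xi=\epsilon|G|\sqrt\delta$, where $G$ is an independent standard normal variable. Let the insider follow $\alpha$ until $t$, and then steer $X^l$ along a Brownian bridge to $X^l_t+\xi$.

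Given $\cF^M_t$, the new demand has Brownian increments. So the expected payment for the new trades would vanish if $H$ were evaluated with $N$ frozen at time $t$. An announcement after $t$ has probability $O(\delta)$, and the expected volume of the new trades given $S$ is $O(\sqrt\delta)$. Lemma \ref{l:rule} therefore yields
\[
\E[v^l_t\xi]\le c-\E[v\cdot X_t]+O(\delta^{3/2})=\E[(P_{1-}-P_t)\cdot(X_1-X_t)]+O(\delta^{3/2})=o(\sqrt\delta).
\]
On the other hand, $\E[v^l_t\xi]=\sqrt{2\delta/\pi}\;\E|v^l_t-\mu|\ge\sqrt{\delta/(2\pi)}\;\E|v^l_t-P^l_t|$. Since $v_t\to v$ in $L^1$, we conclude that $P_{1-}=v$.
\end{proof}

\subsection{The expected price impact}

In this subsection $d=1$, there is no public news, and $v_t\to v$ in $L^2$ as $t\uparrow1$. The signal is otherwise arbitrary. Let $\W$ be the Wiener measure. Given a pricing rule $H$, put $\psi_t(w)=\int_0^tH_s(w)dw_s$ and $\psi=\psi_1\in L^2(\W)$.

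Consider a strategy such that
\begin{equation}\label{either}
H\mbox{ is bounded,}\quad\mbox{or}\quad\int_0^t\alpha_s^2\,ds<\infty\mbox{ a.s.\ for all }t<1.
\end{equation}
Then
\begin{equation}\label{wealth}
\Pi_t=vX_t-\psi_t(X)-\int_0^t(v-H_s(X))\,dB_s.
\end{equation}
Suppose also that the law of $X$ on $[0,1]$ has a density in $L^2(\W)$. By the Cauchy--Schwarz and Burkholder--Davis--Gundy (BDG) inequalities, each term in (\ref{wealth}) has an integrable supremum. So the strategy is admissible, and
\begin{equation}\label{profit}
\mbox{its profit equals }\ \E[vX_1-\psi(X)].
\end{equation}

\begin{proposition}\label{p:impact}
Let $\alpha$ be inconspicuous, satisfy (\ref{either}), and be optimal against $H$. Then $\bar\lambda$ is nondecreasing. If $\bar\lambda$ is constant, then $v$ is a nondecreasing function of $X_1$.
\end{proposition}
\begin{proof}
For $k\in L^2(0,1)$ let $F_r(k)=\exp(\ii\int_0^rk\,dw+\frac12\int_0^rk^2ds)$. Fix $\eta\in C_c^\infty(0,1)$ and $s<t$. Let $g$ be the real or the imaginary part of $F_s(k)$, where $k$ is a step function. For $y\in\R^2$, add the bounded rate $y_1\eta'+y_2g(X)\one_{(s,t]}$ to $\alpha$. The law of the new demand has the density
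\[
D(y)=\mathcal E\Bigl(\int\bigl(y_1\eta'+y_2\,g(w-y_1\eta)\one_{(s,t]}\bigr)dw\Bigr)_1,
\]
where $\mathcal E$ is the stochastic exponential. The map $y\mapsto D(y)\in L^2(\W)$ is smooth. Put $\Gamma(y)=\E^\W[\psi D(y)]$. By (\ref{profit}) and optimality, the function
\[
y\mapsto\Gamma(y)-y_2(t-s)\E[vg(X)]
\]
is minimal at $0$.

The first-order condition in $y_2$ reads $\E[g(X)\int_s^t(H_r(X)-v)dr]=0$. Since $s$, $t$ and $k$ are arbitrary, $H_r(X)=\E[v|\cF^X_r]$ a.e.

The second-order condition says that the Hessian of $\Gamma$ at $0$ is nonnegative. Let $\partial$ denote the derivative in the direction $\eta$, and put $\partial^*F=F\int_0^1\eta'dw-\partial F$. Differentiating $D$ and using (\ref{lambda}), we find
\begin{align*}
\Gamma_{11}(0)&=2\int_0^1\eta'(r)\int_0^r\eta'(u)\bar\lambda(u)\,du\,dr=-\int_0^1(\eta^2)'\,\bar\lambda\,du,\\
\Gamma_{12}(0)&=\E^\W\bigl[\psi\,\partial^*\bigl(g\,(w_t-w_s)\bigr)\bigr].
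\end{align*}
Squares are dense among nonnegative test functions, so $\Gamma_{11}(0)\ge0$ shows that $\bar\lambda$ is nondecreasing.

Suppose now that $\bar\lambda$ is constant. Then $\Gamma_{11}(0)=0$, which forces $\Gamma_{12}(0)=0$. We also have $\E^\W[\psi\,\partial^*1]=\E[v]\int_0^1\eta'dr=0$. The Riemann sums for $F_1(k)=1+\ii\int_0^1k_rF_r(k)dw_r$ converge in $L^4(\W)$, and so do their derivatives $\partial$. Hence $\E^\W[\psi\,\partial^*F_1(k)]=0$. This says that the smooth function $k\mapsto\E^\W[\psi F_1(k)]$ on $L^2(0,1)$ has zero derivative in every direction $\eta'$. So it depends only on $\bar k=\int_0^1k\,dr$. Since $\E^\W[F_1(k)|w_1]=F_1(\bar k)$ and the variables $F_1(k)$ are total, we obtain $\psi=\E^\W[\psi|w_1]=:\Psi(w_1)$.

For $t<1$, let $\xi$ be a standard normal variable comonotone with $v_t$, constructed from $v_t$ and an independent randomisation. Let the insider wait until $t$ and then, only if $|B_t|\le n$ and $|\xi|\le n$, steer the demand along a Brownian bridge to $\xi$. This demand has a bounded density. By (\ref{profit}), the profit tends to $\E[v\xi-\Psi(\xi)]=\E[v_t\xi]$ as $n\to\infty$. Hence $\E[vX_1]\ge\E[v_t\xi]$. The maximal covariance with a standard normal variable is a continuous function on $L^2$. Letting $t\uparrow1$, we see that $(v,X_1)$ has the largest covariance allowed by its marginals. So the pair is comonotone, and $X_1$ has no atoms.
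\end{proof}

\begin{proof}[Proof of Corollary \ref{c:impact}]
Proposition \ref{p:impact} applies. If $\bar\lambda$ were constant, then $\{v=\max f\}=\{X_1>x_0\}$ a.s.\ for some $x_0\in\R$. Thus $\PP[v=\max f|\cF^X_{1/2}]$ would not be bounded away from zero. By (B1), however, it is at least $\min_i\PP[v=\max f|Z_{1/2}=i]>0$. Finally, if $\E[v|\cF^X_t]$ is a function of $X_t$, then $\bar\lambda$ is constant on $[0,t]$ by (\ref{lambda}).
\end{proof}

\subsection{Brownian signals}

A \emph{causal Brownian motion} is a process $X'$, defined on the same space as a copy of the signal, which is a Brownian motion in its own filtration and for which $\cF^{X'}_t$ and $S$ are conditionally independent given $\cS_t$, for all $t$. The next result is proved in Section \ref{s:delay}.

\begin{proposition}\label{p:delay}
Let Assumption \ref{a:bm} hold. Let $\alpha$ be inconspicuous and satisfy (\ref{moment}) for some $p>4$. Suppose that $\E[vX_1]\ge\E[vX'_1]$ for every causal Brownian motion $X'$. Then $\bar\lambda$ is nonincreasing.
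\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:bm}]
Put $\mu=\E Z_0$, $\kappa=\sqrt{V(1)}$ and $\Sigma(t)=V(t)-\kappa^2t$.

\emph{Necessity.} Let $(H,\alpha)$ be an equilibrium satisfying (\ref{moment}), and put $a_t=\E[\alpha_t|\cF^X_t]$. The strategy $\alpha-a$ satisfies (\ref{moment}), and its demand $\bar X=X-\int a\,dt$ is a Brownian motion. By (\ref{rational}),
\[
\E\Pi_t=\E\int_0^tv(\alpha_s-a_s)\,ds=\E[v\bar X_t],\qquad t<1.
\]
By Fatou's lemma, the equilibrium profit is at most $\E[v\bar X_1]$. By (\ref{profit}), this is the profit of $\alpha-a$. So $\alpha-a$ is also optimal against $H$, and from now on we write $(\alpha,X)$ for $(\alpha-a,\bar X)$.

By (\ref{profit}) and Lemma \ref{l:approx}, the hypothesis of Proposition \ref{p:delay} holds. Propositions \ref{p:impact} and \ref{p:delay} together show that $\bar\lambda$ is constant. Hence $v$, and therefore $Z_1$, is a nondecreasing function of $X_1$. Lemma \ref{l:gauss} gives $Z_1=\mu+\kappa X_1$. Dividing characteristic functions, we see that $Z_0$ is Gaussian, possibly degenerate.

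It follows that $\E[Z_t|\cF^X_t]=\mu+\kappa X_t$, and so $\Sigma(t)=\E(Z_t-\mu-\kappa X_t)^2$. Differentiating $\E[Z_1X_t]=\kappa t$ and using $\E[\alpha_t|\cF^X_t]=0$, we obtain
\[
\kappa=\E[(Z_t-\mu-\kappa X_t)\alpha_t]\le\bigl(\Sigma(t)\,\E\alpha_t^2\bigr)^{1/2}\quad\mbox{for a.e. }t.
\]
Thus $1/\Sigma$ is integrable on $[0,t]$ for every $t<1$. Since $\Sigma$ is nonnegative and Lipschitz, it has no zero in $[0,1)$.

\emph{Sufficiency.} We recall the construction of \cite{BP}. Take $\alpha_t=\kappa(Z_t-\mu-\kappa X_t)/\Sigma(t)$. The Kalman--Bucy equations show that $Z_t$ has conditional mean $\mu+\kappa X_t$ and conditional variance $\Sigma(t)$ given $\cF^X_t$. Hence $X$ is a Brownian motion, $Z_1=\mu+\kappa X_1$, and (\ref{moment}) holds. The rule $H_t(x)=\E f(\mu+\kappa x_t+\kappa B_{1-t})$ then satisfies (\ref{rational}).

Let $\Psi$ be the primitive of $f(\mu+\kappa\,\cdot)$ with $\E\Psi(B_1)=0$. It is convex; let $\Psi^*$ be its conjugate. By Jensen's inequality, $\psi_t(x)=\E\Psi(x_t+B_{1-t})\ge\Psi(x_t)$. So (\ref{wealth}), which holds for all strategies since $H$ is continuous, gives $\Pi_t\le\Psi^*(v)-\int_0^t(v-H_s)dB_s$. By localisation and Fatou's lemma, no admissible strategy earns more than $\E\Psi^*(v)$. By (\ref{profit}) and $v=\Psi'(X_1)$, the strategy $\alpha$ earns exactly this.
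\end{proof}

\section{Prescribed conditional distribution of $Z$}\label{s:filter}

In this section we prove Proposition \ref{p:attain}. Given a predictable $h=(h(i))_{i\in E}$ with $h(i)\in L^2(dt\otimes\Q;\R^d)$, consider the following linear equation for a row vector $\rho$:
\begin{equation}\label{zakai}
d\rho_t=\rho_tL\,dt+\sum_{k=1}^K\rho_{t-}(q^k-I)(dN^k_t-dt)+h_t\cdot dw_t,\qquad\rho_0=p_0.
\end{equation}
Between announcements its drift is $\rho A$, and an announcement of type $k$ replaces $\rho$ by $\rho q^k$. We write $|\rho|=\sum_i|\rho(i)|$. The first lemma is the Zakai equation, derived by the usual method of exponential test functions.

\begin{lemma}\label{l:zakai}
Let $\alpha$ be a strategy with $\E\int_0^1|\alpha|dt<\infty$, such that the law of $(X,N)$ has a density in $L^2(\Q)$. Let $\rho_t(i)$ be the $\Q$-density on $\cF_t$ of $\PP[Z_t=i,\,(X,N)\in\cdot\,]$. Let $h(i)$ be the predictable $dt\otimes\Q$-density of the measure $u\mapsto\E\int_0^1u_t(X,N)\one_{[Z_t=i]}\alpha_t\,dt$. Then $h$ is square integrable and (\ref{zakai}) holds.
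\end{lemma}
\begin{proof}
Let $u$ and $\theta_k$ be deterministic step functions, with values in $\R^d$ and $\R$. Put $z_k=e^{\ii\theta_k}-1$, and let $\xi$ be the bounded $\Q$-martingale
\[
\xi=\mathcal E\Bigl(\ii\int u\cdot dw+\sum_k\int z_k\,(dN^k-dt)\Bigr).
\]
By (B1), the transitions of $S$ have the same compensators in $(\cH_t)$ as in $(\cS_t)$. It\^o's formula for $\xi_t(X,N)\one_{[Z_t=j]}$ under $\PP$ gives
\begin{equation}\label{test}
\E^\Q[\xi_t\rho_t]=p_0+\int_0^t\E^\Q\Bigl[\xi_s\Bigl(\rho_sL+\sum_kz_k(s)\rho_s(q^k-I)+\ii u(s)\cdot h_s\Bigr)\Bigr]ds.
\end{equation}
The variables $\xi_s$ separate the elements of $L^1(\cF_s,\Q)$. Taking $u$ and $\theta_k$ equal to zero after a given time, we see that $\rho-\int\rho L\,dt$ is a $\Q$-martingale. It is square integrable, so it equals $p_0+\int\tilde h\cdot dw+\sum_k\int g^k(dN^k-dt)$ with square integrable integrands. Now compute $\E^\Q[\xi_t\rho_t]$ from this representation and compare with (\ref{test}). This gives $\tilde h=h$ and $g^k=\rho(q^k-I)$ a.e.
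\end{proof}

Let $\mathcal C$ be the set of square integrable predictable $h$ such that $\sum_ih(i)=0$ and the solution of (\ref{zakai}) is nonnegative. It is convex, closed and contains $0$. For $h\in\mathcal C$ the sum $|\rho|$ has no Brownian part, and so $|\rho_t|\le e_t$. By (\ref{zakai}) and It\^o's isometry, $\mathcal C$ is bounded. Hence it is weakly compact, and the linear functional
\[
J(h)=\E^\Q\int_0^1\sum_iv_t(i)\cdot h_t(i)\,dt,\qquad v_t(i)=\E[v|Z_t=i],
\]
attains its maximum on $\mathcal C$.

By Lemmas \ref{l:dom} and \ref{l:zakai}, every strategy in (\ref{value}) gives some $h\in\mathcal C$. By (B1), $\E\int_0^1v\cdot\alpha\,dt=J(h)$. Proposition \ref{p:attain} therefore follows from the converse statement below. Its difficulty is that $\rho(i)$ may reach zero, where the required drift is singular.

\begin{proposition}\label{p:realise}
Let $h\in\mathcal C$, let $\rho$ solve (\ref{zakai}), and put $\alpha_t(i)=h_t(i)/\rho_{t-}(i)$ on $\{\rho_{t-}(i)>0\}$ and $\alpha_t(i)=0$ elsewhere. There is a basis carrying a solution of
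\[
dX_t=dB_t+\alpha_t(Z_t)(X,N)\,dt
\]
for which the densities in Lemma \ref{l:zakai} are $\rho$ and $h$. This strategy is integrable and inconspicuous.
\end{proposition}
\begin{proof}
By the occupation time formula, $h(i)=0$ a.e.\ on $\{\rho(i)=0\}$. Thus $h(i)=\rho(i)\alpha(i)$ a.e.

\emph{Step 1: approximation.} Put
\[
r^n_t(i)=\rho_t(i)+\frac{e_t}{n},\qquad T_n=\inf\Bigl\{t:\int_0^t|h_s|^2ds\ge n\Bigr\}\wedge1,\qquad\alpha^n_t(i)=\frac{h_t(i)}{r^n_{t-}(i)}\one_{[t\le T_n]}.
\]
Let $\PP^0$ be the law on the space of paths $(w,S)$ under which $w$ is a Brownian motion independent of the signal. Define
\[
D^n=\mathcal E\Bigl(\int\alpha^n_t(Z_t)\cdot dw_t\Bigr),\qquad\PP^n=D^n_1\cdot\PP^0.
\]
Since $\int_0^1|\alpha^n_t(Z_t)|^2dt$ is bounded, $D^n$ is a martingale with all moments in the filtration $(\cF^w_t\vee\sigma(S))$. Hence, under $\PP^n$, the signal keeps its law and $B^n=w-\int\alpha^n_t(Z_t)dt$ is a Brownian motion in that filtration. As $D^n_t$ depends on $S$ only up to time $t$, we have
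\begin{equation}\label{causal}
\E^n\bigl[g(w_{\cdot\wedge t})\bigl(F(S)-\E[F(S)|\cS_t]\bigr)\bigr]=0
\end{equation}
for all bounded Borel $g$ and $F$. This is (B1) for the filtration of $(w,S)$. By Lemma \ref{l:dom} applied to $\PP^0$, the $\Q$-density of $(w,N)$ under $\PP^n$ has second moment at most $\E^0[e_1(D^n_1)^2]<\infty$. So Lemma \ref{l:zakai} applies, and the corresponding $\rho^n$ solves (\ref{zakai}) with $h^n(i)=\alpha^n(i)\rho^n(i)$.

\emph{Step 2: comparison.} Let $x=r^n-\rho^n$, so that $x_0\ge0$. Up to $T_n$ and between announcements,
\[
dx(i)=\bigl((xA)(i)+\beta(i)\bigr)dt+x(i)\,\alpha^n(i)\cdot dw,\qquad\beta(i)=\frac{e}{n}\Bigl(C_0-\sum_jA_{ji}\Bigr)\ge0.
\]
At an announcement of type $k$ we have $x\ge x_-q^k$. Dividing $x(i)$ by $\mathcal E(\int\alpha^n(i)\cdot dw)$ turns the display into a linear ordinary differential system, with nonnegative off-diagonal coefficients and a nonnegative source. Therefore
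\begin{equation}\label{compare}
\rho^n_t\le r^n_t\qquad\mbox{for }t\le T_n.
\end{equation}
Since $|\rho^n|$ is the density process of $(w,N)$, it follows that
\[
\PP^n[T_n<1]=\E^\Q\bigl[|\rho^n_{T_n}|\one_{[T_n<1]}\bigr]\le(1+|E|)\,\E^\Q\bigl[e_1\one_{[T_n<1]}\bigr]\to0.
\]
Together with (\ref{compare}), this gives $\E^\Q(\rho^n_t(i)-\rho_t(i))^+\to0$. Since $\E^\Q|\rho^n_t|=\E^\Q|\rho_t|=1$, we get $\rho^n_t\to\rho_t$ in $L^1(\Q)$ for every $t$. In particular, the laws of $(w,N)$ converge in total variation.

\emph{Step 3: the limit.} The laws $\PP^n$ are tight; let $\PP$ be the limit of a subsequence. In a Skorokhod representation, Lemma \ref{l:lusin} shows that every Borel function of $(w,N)$, and every Borel function of $S$, converges in probability. So (\ref{causal}) holds under $\PP$, and $\rho_t(i)$ is the density of $\PP[Z_t=i,(w,N)\in\cdot\,]$ on $\cF_t$. Consequently
\[
\E\int_0^1|\alpha_t(Z_t)|\,dt=\sum_i\E^\Q\int_0^1|h_t(i)|\,dt<\infty,\qquad\E[\alpha_t(Z_t)|\cF_t]=\frac{\sum_ih_t(i)}{|\rho_t|}=0.
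\]

It remains to verify (B2) for $B=w-\int\alpha_t(Z_t)dt$. Put $\alpha^{(M)}(i)=\alpha(i)\one_{[|\alpha(i)|\le M]}$ and
\[
\eps_M=\sum_i\E^\Q\int_0^1|h_t(i)|\one_{[|\alpha_t(i)|>M]}\,dt=\E\int_0^1|\alpha_t-\alpha^{(M)}_t|(Z_t)\,dt.
\]
Then $\eps_M\to0$ as $M\to\infty$. By (\ref{compare}),
\[
\E^n\int_0^1|\alpha^n_t-\alpha_t^{(M)}|(Z_t)\,dt\le\sum_i\E^\Q\int_0^1|h_t(i)-r^n_t(i)\alpha^{(M)}_t(i)|\,dt+M\,\PP^n[T_n<1],
\]
and the right side tends to $\eps_M$ as $n\to\infty$. For fixed $M$, the integral $\sum_i\int_s^t\alpha^{(M)}_r(i)\one_{[Z_r=i]}dr$ converges in probability in the Skorokhod representation. Hence $B^n_t-B^n_s\to B_t-B_s$ in probability there, and the identity
\[
\E^n\bigl[g(w_{\cdot\wedge s})F(S)e^{\ii u\cdot(B^n_t-B^n_s)}\bigr]=e^{-|u|^2(t-s)/2}\,\E^n\bigl[g(w_{\cdot\wedge s})F(S)\bigr]
\]
passes to the limit. This proves (B2), and we take $X=w$.
\end{proof}

\section{The cost of a delay in the signal}\label{s:delay}

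In this section we prove Proposition \ref{p:delay}. If $\bar\lambda$ increased, running the demand ahead of schedule by $\delta$ would gain an amount of order $\delta$. To do so the insider must manage with a signal that is late by $\delta$, and we will show that this costs only $o(\delta)$.

Put $c=\E[vX_1]$. We work on the canonical space of $(X,Z)$, with filtration $(\cG_t)$. Let $\PP^0$ be the law under which $X$ is a Brownian motion independent of $Z$. By (\ref{moment}), $\PP\ll\PP^0$ on $\cG_T$ for every $T<1$.

We use the following standard facts. Suppose that under $\PP^0$ a filtration on $[0,T]$ is generated by an initial variable and finitely many independent, deterministically time-changed Brownian motions $M^i$. Let $\PP\ll\PP^0$ have the same initial law. Then the density process $D$ is continuous, and $dD=D\sum_ib^idM^i$ up to its first zero. The processes $M^i-\int b^id\langle M^i\rangle$ are $\PP$-martingales with the predictable representation property \cite[Chapter III]{JS}. Moreover, F\"ollmer's entropy formula \cite{Fo,Le} holds:
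\begin{equation}\label{entropy}
\E\log D_T=\tfrac12\sum_i\E\int_0^T(b^i_t)^2\,d\langle M^i\rangle_t.
\end{equation}

Replace $\alpha_t$ by $\E[\alpha_t|\cG_t]$, which preserves (\ref{moment}), and redefine $B$ as $X-\int\alpha\,dt$. Then $(B,W)$ is a two-dimensional $\cG$-Brownian motion, and the density process in $(\cG_t)$ satisfies $dD=D\alpha\,dX$.

The optimality of $X$ will be used in the following form. Let $X'$ be a Brownian motion in its own filtration, adapted to a filtration $(\cK_t)$. Let $M$ be a continuous $\cK$-martingale with $M_0=Z_0$. Suppose that $\langle M\rangle$ is strictly increasing and that $\langle M\rangle_t\le\int_0^t\sigma^2ds$, with equality at $t=1$. Then
\begin{equation}\label{opt}
\E[f(M_1)X'_1]\le c.
\end{equation}
Indeed, the stopping times $\tau_t$ defined by $\langle M\rangle_{\tau_t}=\int_0^t\sigma^2ds$ satisfy $\tau_t\ge t$. The process $(M_{\tau_t})$ is a copy of the signal, and its increments after $t$ are independent of $\cK_{\tau_t}\supset\cK_t$. So $X'$ is causal for this copy.

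\begin{lemma}\label{l:super}
Let $Y_t=\E[X_1f'(Z_1)|\cG_t]$. Then $dY=\gamma\,dZ$ on $[0,1)$, where $\E\int_0^1\gamma^2dt<\infty$ and $\gamma$ can be chosen to be a c\`adl\`ag supermartingale on $(0,1)$.
\end{lemma}
\begin{proof}
Write $dY=\gamma\,dZ+\zeta\,dB$. Let $u$ be bounded, predictable and zero after some $T<1$. Apply (\ref{opt}) with $X'=X$ and $dM=\sigma(\cos(\eps u)dW+\sin(\eps u)dB)$. Differentiating at $\eps=0$ gives $\E\int\sigma u\zeta\,dt=0$. Hence $\zeta=0$.

Next, let $I$ and $J$ be compact intervals in $(0,1)$, with $I$ to the left of $J$, and let $G\in\cG_{\min I}$. Put
\[
u=\one_G\Bigl(\frac{\one_J}{\int_J\sigma^2dt}-\frac{\one_I}{\int_I\sigma^2dt}\Bigr).
\]
For small $\eps>0$, (\ref{opt}) applies to $dM=\sqrt{1+\eps u}\,dZ$, and we get $\E\int u\gamma\sigma^2dt\le0$. Shrinking $I$ and $J$ gives $\E[\gamma_t|\cG_s]\le\gamma_s$ whenever $s<t$ are Lebesgue points of the map $r\mapsto\gamma_r\in L^1(\PP)$. Take right limits along a countable dense set of such points. The result is a c\`adl\`ag supermartingale. It agrees a.s.\ with $\gamma_t$ at every Lebesgue point, except at the countably many jumps of the monotone function $\E\gamma_t$.
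\end{proof}

Fix $\ell\in C_c^\infty(0,1)$ with $0\le\ell\le1$. Choose $0<T_0<T_1<1$ such that $\ell$ is supported in $(T_0,T_1)$ and $\gamma_{T_1}\in L^2$. For small $\delta>0$ put
\[
\varphi(t)=t+\delta\ell(t),\qquad\cK_t=\cF^Z_t\vee\cF^X_{\varphi(t)}.
\]
Then $\cG_t\subset\cK_t\subset\cG_{\varphi(t)}\subset\cG_{t+\delta}$. The density process in $(\cK_t)$ satisfies $dD'=D'(\hat\alpha\,dX_\varphi+b\,dW)$. Here $\hat\alpha_t=\E[\alpha_{\varphi(t)}|\cK_t]$, because $B_{\varphi(t)}$ is a $\cG_{\varphi(t)}$-martingale, and $b$ vanishes off the support of $\ell$. The process
\[
\tilde Z=Z-\int\sigma b\,dt
\]
is a $\cK$-martingale with the law of $Z$. Applying (\ref{entropy}) at time $T_1$ in both filtrations gives
\begin{equation}\label{small}
\E\int_0^1b_t^2\,dt=\E\int_0^{T_1}\Bigl(\alpha_s-\E\bigl[\alpha_s\big|\cF^X_s\vee\cF^Z_{\varphi^{-1}(s)}\bigr]\Bigr)^2ds\longrightarrow0\qquad(\delta\to0),
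\end{equation}
by martingale convergence and dominated convergence.

Let $t_j=t_0+j\delta$, where $t_0\in[T_0,T_0+\delta]$. Sums below run over the $j\ge0$ with $t_{j+3}\le T_1$, and $C$ denotes constants independent of $\delta$, $j$ and the level $M$ introduced later. By averaging over $t_0$, we may assume that
\begin{equation}\label{grid}
\delta\sum_j\E\gamma_{t_j}^2\le C.
\end{equation}
Put
\[
R_j=\int_{t_j}^{t_{j+1}}\sigma b\,dt=(Z_{t_{j+1}}-Z_{t_j})-(\tilde Z_{t_{j+1}}-\tilde Z_{t_j}),\qquad R=\sum_jR_j=Z_1-\tilde Z_1.
\]
Both increments in $R_j$ are independent of $\cG_{t_j}$ and have the same centred Gaussian law. So $\E[R_j|\cG_{t_j}]=0$, and $\|R_j\|_r\le C_r\sqrt\delta$ for every $r<\infty$. Also, $R_j$ is measurable for $\cK_{t_{j+1}}\subset\cG_{t_{j+2}}$.

\begin{lemma}\label{l:R}
For $2\le q<p$ we have $\sum_j\E|R_j|^q=o(\delta^{q-1})$.
\end{lemma}
\begin{proof}
Put $a_j=\E\bigl(\int_{t_j}^{t_{j+2}}\alpha^2dt\bigr)^{p/2}$ and $U_j=\int_{t_j}^{t_{j+1}}b^2dt$. We first show that
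\begin{equation}\label{transfer}
\E(U_j\wedge1)^{p/2}\le Ca_j.
\end{equation}
Let $\PP_j=D_{t_j}\cdot\PP^0$ and $\Lambda_t=D_t/D_{t_j}$, so that $\PP=\Lambda_{t_{j+2}}\cdot\PP_j$ on $\cG_{t_{j+2}}$. Let $\tau$ be the first time after $t_j$ at which $|\Lambda-1|=1/2$, capped at $t_{j+2}$. On $\cG_\tau$ the measures $\PP$ and $\PP_j$ agree up to a factor $2$. The BDG inequality therefore gives $\E_j|\Lambda_\tau-1|^p\le Ca_j$, and then
\[
\E_j|\Lambda_{t_{j+2}}-\Lambda_\tau|\le2\,\PP[\tau<t_{j+2}]\le Ca_j.
\]
For $t\in[t_j,t_{j+1}]$ put $\Lambda'_t=\E_j[\Lambda_{t_{j+2}}|\cK_t]=D'_t/D_{t_j}$. Apply Doob's $L^p$ inequality to the conditional expectations of $\Lambda_\tau-1$, and his weak $L^1$ inequality to those of $\Lambda_{t_{j+2}}-\Lambda_\tau$. Since $p>1$, this yields
\[
\E_j\bigl(1\wedge\sup_t|\Lambda'_t-1|\bigr)^p\le Ca_j.
\]
Let $\tau'$ be the first time $t\ge t_j$ at which $|\Lambda'_t-1|\ge1/2$, capped at $t_{j+1}$. Since $d\langle\Lambda'\rangle\ge(\Lambda'b)^2dt$, BDG gives $\E_j(\int_{t_j}^{\tau'}b^2dt)^{p/2}\le Ca_j$. The same bound holds under $\PP$, because $\Lambda'_{\tau'}\le3/2$ on $[\tau'>t_j]$. Finally,
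\[
\PP[\tau'<t_{j+1}]\le\tfrac32\,\PP_j[\tau'<t_{j+1}]+\E_j|\Lambda_{t_{j+2}}-\Lambda_\tau|\le Ca_j.
\]
This proves (\ref{transfer}).

On $[U_j\le1]$ we use $|R_j|\le C\sqrt{\delta U_j}$. On $[U_j>1]$ we use H\"older's inequality and $\|R_j\|_r\le C_r\sqrt\delta$. With (\ref{transfer}), this gives $\E|R_j|^q\le C\delta^{q/2}a_j^{q/p}$. By (\ref{moment}), $\sum_ja_j\le C\delta^{p/2-1}$. There are at most $1/\delta$ indices, so $\sum_j\E|R_j|^q\le C\delta^{q-1}$ for all $q\in[2,p)$. For $q=2$ the sum is $o(\delta)$ by (\ref{small}). Interpolation completes the proof.
\end{proof}

\begin{lemma}\label{l:cost}
$\E[f(\tilde Z_1)X_1]=c+o(\delta)$.
\end{lemma}
\begin{proof}
The $R_j$ with even $j$ are martingale differences, and so are those with odd $j$. By Burkholder's inequality and Lemma \ref{l:R},
\begin{equation}\label{R4}
\|R\|_4^2\le C\Bigl(\delta^{-1}\sum_j\E R_j^4\Bigr)^{1/2}=o(\delta).
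\end{equation}
By Taylor's formula, it is thus enough to prove that $\E[Y_1R]=o(\delta)$. For a process $g$, write $\Theta_j(g)=\int_{t_j}^{t_{j+2}}(g_t-g_{t_j})\,dZ_t$. By Lemma \ref{l:super},
\begin{equation}\label{split}
\E[Y_1R_j]=\E[(Y_{t_{j+2}}-Y_{t_j})R_j]=\E[\gamma_{t_j}(Z_{t_{j+2}}-Z_{t_j})R_j]+\E[\Theta_j(\gamma)R_j].
\end{equation}

The two increments defining $R_j$ have equal conditional variances, and $\tilde Z_{t_{j+2}}-\tilde Z_{t_{j+1}}$ is independent of $\cK_{t_{j+1}}$. Hence
\[
\E[(Z_{t_{j+2}}-Z_{t_j})R_j|\cG_{t_j}]=\E[\tfrac12R_j^2+R_jR_{j+1}|\cG_{t_j}].
\]
By (\ref{grid}) and Lemma \ref{l:R} with $q=4$, the first terms in (\ref{split}) add up to $O(\delta^{-1/2})\,o(\delta^{3/2})=o(\delta)$.

For the second terms, write $\gamma=\gamma^0+\gamma^1$ on $[T_0,T_1]$, where $\gamma^0_t=\E[\gamma_{T_1}|\cG_t]$. Then $\gamma^0$ is a square integrable martingale, so $\sum_j\E\Theta_j(\gamma^0)^2\le C\delta$. The process $\gamma^1$ is a nonnegative supermartingale which lies in $L^2(dt\otimes\PP)$ and satisfies (\ref{grid}). For $M\ge1$ put $g=\gamma^1\wedge M$ and $G(t)=\E[2Mg_t-g_t^2]\in[0,CM]$. The supermartingale property of $g$ gives $\E(g_t-g_s)^2\le G(s)-G(t)$ for $s<t$. Therefore
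\begin{equation}\label{level}
\sum_j\E\,\Theta_j(\gamma^1\wedge M)^2\le CM\delta.
\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{l:R} with $q=2$, the processes $\gamma^0$ and $\gamma^1\wedge1$ contribute $o(\delta)$.

Let $M^*$ be the power of $2$ in $[1/\delta,2/\delta)$. We decompose the remainder as
\[
\gamma^1-\gamma^1\wedge1=\sum_{M=1,2,4,\dots,M^*}g^M,
\]
where $g^M=\gamma^1\wedge2M-\gamma^1\wedge M$ for $M<M^*$ and $g^{M^*}=(\gamma^1-M^*)^+$. In all cases $\sum_j\E\Theta_j(g^M)^2\le CM\delta$. For $M<M^*$ this follows from (\ref{level}). For $M=M^*$ it follows from the square integrability of $\gamma^1$ and (\ref{grid}).

The variable $\Theta_j(g^M)$ vanishes outside the event $\Omega^M_j=[\sup_{[t_j,t_{j+2}]}\gamma^1>M]$. On this event, either $\gamma^1\ge M/2$ throughout $[t_{j+2},t_{j+3}]$, or $\gamma^1$ makes a downcrossing of $[M/2,M]$ during $[t_j,t_{j+3}]$. The expected number of indices of the first kind is at most $C/(M^2\delta)$, by square integrability. By repeated use of the maximal inequality, the probability of $n$ downcrossings is at most $2^{1-n}\E\gamma^1_{T_0}/M$. So the expected number of indices of the second kind is at most $C/M$. Since $M<2/\delta$, we obtain
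\[
\sum_j\PP[\Omega^M_j]\le\frac{C}{M^2\delta}.
\]

Fix $q\in(4,p)$. H\"older's inequality and Lemma \ref{l:R} give, uniformly in $M$,
\[
\sum_j\E|\Theta_j(g^M)R_j|\le(CM\delta)^{1/2}\;o(\delta^{1-1/q})\;\Bigl(\frac{C}{M^2\delta}\Bigr)^{1/2-1/q}=o(\delta)\,M^{2/q-1/2}.
\]
The exponent of $M$ is negative, so the sum over powers of $2$ is $o(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:delay}]
The process $X'_t=\int_0^t\varphi'(s)^{-1/2}\,dX_{\varphi(s)}$ is $\cK$-adapted and is a Brownian motion in its own filtration. In $L^2$,
\[
X'_1=X_1-\frac\delta2\int_0^1\ell'(t)\,dX_t+O(\delta^2).
\]
Apply (\ref{opt}) with $M=\tilde Z$. By Lemma \ref{l:cost}, (\ref{R4}) and (\ref{lambda}),
\[
c\ge\E[f(\tilde Z_1)X'_1]=c-\frac\delta2\int_0^1\ell'(t)\bar\lambda(t)\,dt+o(\delta).
\]
Thus $\int_0^1\ell'\bar\lambda\,dt\ge0$ for every nonnegative test function $\ell$, and $\bar\lambda$ is nonincreasing.
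\end{proof}

\appendix
\section{Auxiliary results and their proofs}

The first lemma is a well-known consequence of Lusin's theorem.

\begin{lemma}\label{l:lusin}
Let $\xi_n\to\xi$ in probability in a Polish space, and let their laws converge in total variation. Then $F(\xi_n)\to F(\xi)$ in probability for every Borel map $F$ into a Polish space.
\end{lemma}
\begin{proof}
Given $\eps>0$, choose a compact set which contains $\xi$ with probability at least $1-\eps$ and on which $F$ is uniformly continuous. For large $n$ it contains $\xi_n$ with probability at least $1-2\eps$.
\end{proof}

\begin{lemma}\label{l:approx}
Let Assumption \ref{a:bm} hold and let $X'$ be a causal Brownian motion. There are inconspicuous strategies $\alpha^n$ with bounded paths whose demands satisfy $X^n_1\to X'_1$ in $L^2$.
\end{lemma}
\begin{proof}
Adjoin an independent Brownian motion $B$. The filtration generated by $(Z,X',B)$ gives a basis. Put $\delta=1/n$ and $\Delta_j=X'_{j\delta}-X'_{(j-1)\delta}$. For $1\le j<n$ set
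\[
\alpha^n_t=\frac{X^n_{j\delta}+\Delta_j-X^n_t}{(j+1)\delta-t},\qquad j\delta\le t\le(j+1)\delta-\delta^4,
\]
and set $\alpha^n=0$ at all other times. On the $j$th block, $X^n$ follows a Brownian bridge towards an independent $N(0,\delta)$ increment, and then follows $B$. So its increments over that block form a Brownian motion. Different blocks are independent, and hence $X^n$ is a Brownian motion. Its increment over the $j$th block differs from $\Delta_j$ by at most $2\delta^2$ in $L^2$. Therefore $\|X^n_1-X'_1\|_2\le2\sqrt\delta+2\delta$.
\end{proof}

\begin{lemma}\label{l:gauss}
Let Assumption \ref{a:bm} hold and let $X$ be a causal Brownian motion. If $Z_1$ is a nondecreasing function of $X_1$, then it is an affine function of $X_1$.
\end{lemma}
\begin{proof}
Since $Z_1$ has a smooth positive density, $X_1=\chi(Z_1)$ for a smooth strictly increasing function $\chi$. Given $\cF^X_{1/2}$, the variable $Z_1$ has the density
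\[
p_x(z)=\pi^{-1/2}\chi'(z)\exp\bigl(-(\chi(z)-x)^2\bigr),\qquad x=X_{1/2}.
\]
By causality, this density is the convolution of a probability measure with $N(0,r)$, where $r=\int_{1/2}^1\sigma^2dt>0$. So, for a.e.\ $x$, it extends to an entire function bounded in modulus by $C\exp((\mathrm{Im}\,z)^2/(2r))$. Fix one such value $x_0$. On the real line,
\[
\frac{p_x}{p_{x_0}}=\exp\bigl(2(x-x_0)\chi+x_0^2-x^2\bigr).
\]
Taking logarithmic derivatives shows that $\chi'$ extends to a meromorphic function with simple poles. For a.e.\ $x$, each residue multiplied by $2(x-x_0)$ is an integer. So there are no poles, and $\chi$ is entire.

It follows that $p_x$ and $p_{x_0}$ have the same zeros. Both have order at most $2$, so Hadamard's factorisation theorem shows that $\chi$ is a polynomial of degree at most $2$. Being increasing on $\R$, it is affine.
\end{proof}

\end{document}
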